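# The minimum modulus of holomorphic sections on a submanifold: complete asymptotics without the Bohr–Sommerfeld condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tiba found the leading term of the largest possible ratio $\min_X|f|^2/\|f\|^2$ for holomorphic sections $f$ of $L^k$, when $X$ is a Bohr–Sommerfeld Lagrangian submanifold. He asked whether this ratio has an asymptotic expansion. We prove that it does. More generally, we determine it to all orders for every compact isotropic submanifold, with no holonomy condition, and we compute the second term. For every other compact submanifold, the ratio decays faster than any power of $k$.

## 1. Introduction

Let $(M,\omega)$ be a connected Kähler manifold of complex dimension $n$, with metric $g=\omega(\cdot,J\cdot)$. Let $(L,h)$ be a Hermitian holomorphic line bundle whose Chern connection $\nabla$ has curvature $-2\pi i\omega$. The $L^2$ norms on $M$ use $\omega^n/n!$.

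Let $X\subset M$ be a compact smooth submanifold without boundary, of dimension $d\ge1$ and Riemannian volume $V$. Given linear subspaces $\mathcal H_k\subset H^0_{(2)}(M,L^k)$, put
$$\Lambda_k=\sup_{0\ne f\in\mathcal H_k}\frac{\min_X|f|^2}{\|f\|^2},$$
with $\Lambda_k=0$ if $\mathcal H_k=0$. Lower bounds for $\Lambda_k$ require enough global sections, so we use the following condition.

**(H)** There are a neighbourhood $U$ of $X$ and a number $N$ such that, for all large $k$ and every $s\in C_c^\infty(U,L^k)$, some $f\in\mathcal H_k$ satisfies $\|f-s\|\le k^N\|\bar\partial s\|$.

Condition (H) holds for $H^0_{(2)}(M,L^k)$ if $M$ is compact, or if $M$ is weakly pseudoconvex (for example Stein) with Ricci curvature bounded below. It remains true if one imposes fixed orders of vanishing at finitely many points outside $X$. See §2.

### Previous results

Suppose that $X$ is Lagrangian and *Bohr–Sommerfeld*, meaning that $L|_X$ has a parallel unit section $\zeta$. Tiba [T1] proved $\Lambda_k\le(1+o(1))(2k)^{n/2}/V$ for arbitrary $M$. He proved the matching lower bound under global hypotheses on $M$ (see also Remark 5), and he asked whether $\Lambda_k$ has an asymptotic expansion. In [T2] he strengthened the upper bound to a leading-order estimate for $\int_X|f|^2$.

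Complete expansions are known for particular sections, the Lagrangian and isotropic states $\int_XK_k(\cdot,y)\phi(y)\zeta^k(y)\,dy$, where $K_k$ is the Bergman kernel [BPU, I]. Tiba [T3] recently computed their first correction term in the Lagrangian case. Szegő limit theorems for related restriction operators are in [PU]. These results do not solve the nonconvex extremal problem defining $\Lambda_k$. To my knowledge, only its leading term in the Bohr–Sommerfeld Lagrangian case was known.

### New results

Suppose that $X$ is *isotropic*, that is, $\omega|_{TX}=0$. Then $L|_X$ is flat, so $c_1(L|_X)\in H^2(X,\mathbb Z)$ has finite order $k_0$. If $k_0\nmid k$, every section of $L^k$ vanishes somewhere on $X$, and $\Lambda_k=0$. We therefore take $k\in k_0\mathbb N$.

Let $\mathrm{Harm}$ be the space of real harmonic 1-forms on $X$, and let $\Gamma$ be the lattice of those with periods in $2\pi\mathbb Z$. Define
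$$\mathcal A_k=\{\eta\in\mathrm{Harm}:\ L^k|_X\text{ has a unit section }e_\eta\text{ with }\nabla e_\eta=i\eta\otimes e_\eta\}.$$
The connection form of any unit section is closed. By the Hodge decomposition, every nowhere vanishing smooth section of $L^k|_X$ can therefore be written
$$\rho e^{i\vartheta}e_\eta,\qquad \rho>0,\quad\vartheta\in C^\infty(X,\mathbb R),\quad\eta\in\mathcal A_k.\tag{1}$$
Two unit sections differ by a map to $S^1$. Hence $\mathcal A_k$ is a coset of $\Gamma$, and $\mathcal A_{k+l}=\mathcal A_k+\mathcal A_l$.

Let $B$ be the second fundamental form of $X$ and $H=\operatorname{tr}B$. On $TX$ define
$$Y(u,v,w)=g(B(u,v),Jw),\qquad \mu(u)=g(H,Ju).$$
The tensor $Y$ is symmetric, as one sees by differentiating $g(v,Jw)=0$. Let $\mu_0$ be the co-closed part of $\mu$.

Let $S_M,S_X$ be the scalar curvatures. Let $\mathrm{Rm}$ be the curvature tensor of $M$, with the sign for which $\mathrm{Rm}(u,v,v,u)$ gives sectional curvature. For an orthonormal basis $(e_i)$ of $T_xX$ put
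$$\beta=\sum_{i,j}\mathrm{Rm}(e_i,Je_i,Je_j,e_j),\qquad W=\frac{S_M-S_X+|B|^2}{8}-\frac{\beta}{16}-\frac{|Y|^2}{12}.$$
For Lagrangian $X$ this is $W=\frac3{32}S_M-\frac18S_X+\frac1{24}|B|^2$. Finally, set
$$\varepsilon=\frac1{\pi k},\qquad N_k=2^{d/2}k^{n-d/2},\qquad\delta_k=\min_{\eta\in\mathcal A_k}\int_X\big|\eta+\tfrac12\mu_0\big|^2 .$$
The sequence $\delta_k$ is bounded.

**Theorem 1.** *Let $X$ be isotropic. There are real polynomials $F_0=V,F_1,F_2,\dots$ on $\mathrm{Harm}$ and a number $r_0$, depending only on the geometry near $X$, with the following properties. If (H) holds, then for every $m\ge1$ and $r\ge r_0$,*
$$\frac{N_k}{\Lambda_k}=\min_{\eta\in\mathcal A_k,\ \|\eta\|_\infty\le r}\ \sum_{j=0}^m\frac{F_j(\eta)}{(\pi k)^j}+O(k^{-m-1})\tag{2}$$
*as $k\to\infty$ in $k_0\mathbb N$. Here $F_1(\eta)=\int_X\big(\frac12|\eta+\frac12\mu_0|^2-W\big)$, so that*
$$\Lambda_k=\frac{2^{d/2}k^{n-d/2}}{V}\left(1+\frac1{\pi kV}\Big(\int_XW-\frac{\delta_k}2\Big)+O(k^{-2})\right).\tag{3}$$
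*Moreover, if $f_k\in\mathcal H_k$ satisfies $\min_X|f_k|\ge1$ and $\|f_k\|^2\le\Lambda_k^{-1}+O(k^{-\infty})$, then $|f_k|=1+O(k^{-\infty})$ uniformly on $X$.*

*Without (H), formula (2) holds with "$\ge$" and (3) holds with "$\le$".*

The polynomials $F_j$ are computed by the recursion in Lemma 8.

**Corollary 2.** *Let $X$ be isotropic and assume (H).*

*(a) If $X$ is Bohr–Sommerfeld, there is a complete asymptotic expansion*
$$\Lambda_k\sim\frac{N_k}{V}\big(1+c_1k^{-1}+c_2k^{-2}+\cdots\big).$$
*More generally, if $L^p|_X$ has a parallel unit section, there is such an expansion along each residue class modulo $p$ contained in $k_0\mathbb N$.*

*(b) If no positive power of $L|_X$ has a parallel unit section, then $k(V\Lambda_k/N_k-1)$ converges along no arithmetic progression in $k_0\mathbb N$.*

Part (a) with $d=n$ answers Tiba's question. The next theorem treats the remaining submanifolds.

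**Theorem 3.** *(a) If $X$ is not isotropic, then $\Lambda_k=O(k^{-\infty})$. If $X$ is also real-analytic, then $\Lambda_k=O(e^{-ck})$ for some $c>0$.*

*(b) Let $M$ be compact and $\mathcal H_k=H^0(M,L^k)$. Let $\mathcal P$ be the set of $u\in C^\infty(M,\mathbb R)$ such that $\omega_u=\omega+\frac i{2\pi}\partial\bar\partial u$ is Kähler and $X$ is $\omega_u$-isotropic. If $\mathcal P\neq\emptyset$, and $k_0$ is the order of $c_1(L|_X)$, then*
$$\lim_{k\to\infty,\ k_0\mid k}\frac1k\log\Lambda_k=-\inf_{u\in\mathcal P}\big(\max_Mu-\min_Xu\big).$$

Part (b) is a quantitative counterpart of the rational convexity theorems of Duval–Sibony [DS] and Guedj [G], which motivated [T1].

**Example.** Take $M=\mathbb C$, $h=e^{-\pi|z|^2}$, $X=\{|z|=\rho\}$ and $\lambda=\pi k\rho^2$. Bounding the minimum on $X$ by the mean shows that a monomial is extremal. Thus $\Lambda_k=k\max_je^{-\lambda}\lambda^j/j!$. Stirling's formula gives
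$$\Lambda_k=\frac{\sqrt{2k}}{2\pi\rho}\Big(1+\frac1\lambda\Big(\frac1{24}-\frac12\operatorname{dist}\big(\lambda-\tfrac12,\mathbb Z\big)^2\Big)+O(k^{-2})\Big),$$
in agreement with (3).

**Method.** In each homotopy class (1) we construct an isotropic state whose modulus on $X$ is constant to high order (§4). The main step is to show that this state is almost minimal among *all* competitors in its class (§5). Dividing a competitor by the expected minimiser, as we do there, is a device familiar from Ginzburg–Landau theory [LM].

## 2. Standard tools

**Cauchy estimates.** If $f$ is a holomorphic section of $L^k$ on an open set $U$, then on each compact subset of $U$,
$$|\nabla^jf|\le C_jk^{(n+j)/2}\|f\|_{L^2(U)}.\tag{4}$$
To see this, choose at each point a holomorphic frame whose weight vanishes to second order there. Then apply Cauchy's estimates on a ball of radius $k^{-1/2}$.

**The $\bar\partial$-estimate.** We use the Hörmander–Demailly theorem [D, Cor. 5.3]. On a weakly pseudoconvex Kähler manifold, consider a line bundle with a possibly singular metric whose curvature is at least $c\omega$, with $c>0$. Every $\bar\partial$-closed $L^2$ form $\alpha$ of type $(n,1)$ with values in this bundle equals $\bar\partial t$, with $\|t\|^2\le Cc^{-1}\|\alpha\|^2$.

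If the Ricci curvature is bounded below, this applies to $L^k\otimes K_M^{-1}$. For large $k$, the Bergman projection $\Pi_k$ then satisfies
$$\|s-\Pi_ks\|^2\le Ck^{-1}\|\bar\partial s\|^2\qquad(s\in C_c^\infty).\tag{5}$$
This gives (H). To impose vanishing at finitely many points outside $X$, add a fixed nonpositive weight with logarithmic poles at these points and compact support away from $X$, as in [T1].

**The Bergman kernel.** We use the following known result. See [BBS] for the form of the expansion. For noncompact manifolds see [HM, Theorems 1.2 and 1.6], with the off-diagonal version in [HM, Remark 1.11 and §4].

**Fact 4.** *Suppose that (5) holds on a Kähler manifold $\Omega$ carrying $(L,h)$ as above. Let $\sigma$ be a local holomorphic frame with $|\sigma|^2=e^{-\varphi}$. Near the diagonal, in the unit frame $(\sigma/|\sigma|)^k$, the Bergman kernel of $\Omega$ is*
$$K_k(x,y)=k^ne^{k(\psi(x,y)-\varphi(x)/2-\varphi(y)/2)}\,b(x,y,k)+O(k^{-\infty}).$$
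*Here $\psi(x,x)=\varphi(x)$, and $\psi$ is holomorphic in $x$ and antiholomorphic in $y$ to infinite order on the diagonal. Also $b\sim1+k^{-1}b_1+\cdots$, with $b_1(x,x)=S_M(x)/8\pi$. Away from the diagonal, $K_k=O(k^{-\infty})$. All estimates are locally uniform with all derivatives.*

The hypothesis in [HM] is $\|s-\Pi_ks\|\le Ck^{N}\|\bar\partial^*\bar\partial s\|$. It follows from (5), because $\|\bar\partial s\|^2=(\bar\partial^*\bar\partial s,s-\Pi_ks)$.

The decay away from the diagonal also follows from the local expansion. Let $\chi$ be a cutoff equal to 1 near $y$. By (5) and (4), the section $(1-\Pi_k)(\chi K_k(\cdot,y))$ is $O(k^{-\infty})$ at $y$. Its value there is $\int(1-\chi)|K_k(\cdot,y)|^2$, and (4) gives the pointwise bounds.

**Remark 5.** The lower bound in [T1] is stated for projective manifolds, for Stein manifolds with Ricci curvature bounded below, and for pseudoconvex domains in $\mathbb C^n$. The first two cases satisfy (H). So does the third if the Ricci curvature is bounded below.

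With the volume form $\omega^n/n!$, the third case does need some extra hypothesis. On the unit disc, the bounded weight $\varphi=-\sqrt{1-|z|^2}$ gives a rotation-invariant Kähler form of infinite area. Bohr–Sommerfeld circles exist, but $H^0_{(2)}=0$, because the circle means of $|f|^2$ increase with the radius for every holomorphic function $f$.

## 3. The restriction operator

In §§3–6, $X$ is isotropic, and hence totally real. The function $\operatorname{dist}(\cdot,X)^2$ is then strictly plurisubharmonic near $X$. A thin tube $\Omega\Subset M$ around $X$ is therefore Stein, and its Ricci curvature is bounded. So (5) and Fact 4 hold on $\Omega$. If (H) is assumed, we take $\Omega\subset U$.

Give $H^0_{(2)}(\Omega,L^k)$ the norm $\|f\|_*^2=N_k\|f\|^2_{L^2(\Omega)}$, and put
$$E_k=\inf\{\|f\|_*^2:\ f\in H^0_{(2)}(\Omega,L^k),\ |f|\ge1\text{ on }X\}.$$
Restriction to $\Omega$ gives
$$N_k/\Lambda_k\ge E_k.\tag{6}$$
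We first prove (2) with $E_k$ on the left. Both sides are then additive over the components of $X$, so in §§3–5 we assume that $X$ is connected. In these sections, unmarked integrals, norms and inner products are taken on $X$.

Let $R:H^0_{(2)}(\Omega,L^k)\to L^2(X,L^k)$ be restriction, and let $P=RR^*$. The kernel of $P$ is $N_k^{-1}K_k|_{X\times X}$. In a local parallel unit frame $\zeta^k$ along $X$, Fact 4 gives, near the diagonal,
$$P(x,y)=(k/2)^{d/2}e^{-k\Phi(x,y)}b(x,y,k)+O(k^{-\infty})\tag{7}$$
with $\Phi$ smooth. Elsewhere $P(x,y)=O(k^{-\infty})$.

We write $\Delta=\operatorname{div}\operatorname{grad}$. A dot between 1-forms denotes the complex bilinear extension of the metric. For Lagrangian $X$ and $\eta=0$, formula (8) below is the main result of [T3].

**Lemma 6.** *There are formally self-adjoint differential operators $D_j(\eta)$ on $X$, depending polynomially on $\eta\in\mathrm{Harm}$, such that for $\eta\in\mathcal A_k$,*
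$$e_\eta^{-1}P(\phi e_\eta)\sim\sum_{j\ge0}\varepsilon^jD_j(\eta)\phi\quad\text{in }C^\infty(X).$$
*The expansion is uniform for bounded $\eta$ and for $\phi$ in bounded subsets of $C^\infty(X)$. We have $D_0=1$ and, with $\alpha=\eta+\frac12\mu$,*
$$D_1(\eta)\phi=\tfrac12\Delta\phi+i\alpha\cdot d\phi+\big(\tfrac i2\operatorname{div}\alpha-\tfrac12|\alpha|^2+W\big)\phi.\tag{8}$$

*Proof. Step 1: the phase.* Let $\exp$ be the exponential map of $X$. We claim that, for some real quartic form $\gamma_4$,
$$\frac{\Phi(x,\exp_xt)}\pi=\frac{|t|^2}2-\frac i6Y(t,t,t)+\frac{\mathrm{Rm}(t,Jt,Jt,t)}{48}-\frac{|B(t,t)|^2}{24}+i\gamma_4(t)+O(|t|^5).\tag{9}$$

The Taylor series of $\Phi$ does not depend on the holomorphic frame. Choose Kähler normal coordinates $z$ at $x$ and a frame $\sigma$ such that
$$\varphi=\pi(|z|^2+\varphi_4(z))+O(|z|^5),$$
where $\varphi_4$ has bidegree $(2,2)$. Then $\psi(0,z)=O(|z|^5)$ and $\mathrm{Rm}(v,Jv,Jv,v)=-8\varphi_4(v)$.

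A parallel frame along $X$ is $\zeta=e^{i\gamma}\sigma/|\sigma|$, where $d\gamma=\operatorname{Im}\partial\varphi|_{TX}$ and $\gamma(x)=0$. Hence
$$\Phi(x,y)=\tfrac12\varphi(y)-i\gamma(y)+O(|z(y)|^5).$$

The geodesic of $X$ with unit initial vector $v$ has the form
$$z(s)=sv+\tfrac12s^2B(v,v)+s^3z_3+O(s^4).$$
The coefficient of $s^2$ in its squared speed vanishes, so
$$|B(v,v)|^2+6g(v,z_3)+4\varphi_4(v)=0.$$
It follows that
$$\varphi(z(s))/\pi=s^2-s^4\big(\tfrac1{12}|B(v,v)|^2+\tfrac13\varphi_4(v)\big)+O(s^5).$$
Also
$$\tfrac d{ds}\gamma(z(s))=\pi g_x(Jz,\dot z)+O(s^3)=\tfrac\pi2s^2Y(v,v,v)+O(s^3).$$
These two formulas give (9).

*Step 2: existence of the expansion.* By (9), $\operatorname{Re}\Phi\ge c|t|^2$ near the diagonal, and $t=0$ is a nondegenerate critical point. Stationary phase with complex phase [Hö, Thm 7.7.5] gives
$$\zeta^{-k}P(\phi\zeta^k)\sim\sum_j\varepsilon^jD_j\phi$$
locally uniformly, with differential operators $D_j$ and $D_0=1$. All $x$-derivatives of the integral are polynomially bounded in $k$, so interpolation gives the expansion in $C^\infty$.

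The $D_j$ are globally defined, because parallel frames differ by constants. They are formally self-adjoint, because $P$ is self-adjoint.

Locally, $e_\eta$ is a constant multiple of $e^{i\ell}\zeta^k$ with $d\ell=\eta$. So we take $D_j(\eta)=e^{-i\ell}D_je^{i\ell}$. This definition makes sense for every $\eta\in\mathrm{Harm}$, and gives a formally self-adjoint operator that is polynomial in $\eta$.

*Step 3: the operator $D_1$.* The volume density of $X$ is $(1-\frac16\mathrm{Ric}_X(t,t)+O(|t|^3))\,dt$. Substitute $t=\sqrt\varepsilon\,\xi$, and let $\mathbb E$ denote the standard Gaussian mean in $\xi\in T_xX$. Then
$$D_1\phi=\mathbb E\big[\tfrac12\nabla^2\phi(\xi,\xi)+\tfrac i6Y(\xi,\xi,\xi)\,d\phi(\xi)\big]+(W_0-i\,\mathbb E\gamma_4)\phi,$$
where
$$W_0=\frac{S_M}8-\frac{S_X}6+\mathbb E\Big[-\frac{\mathrm{Rm}(\xi,J\xi,J\xi,\xi)}{48}+\frac{|B(\xi,\xi)|^2}{24}-\frac{Y(\xi,\xi,\xi)^2}{72}\Big].$$
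Wick's formula gives
$$\mathbb E[Y(\xi,\xi,\xi)d\phi(\xi)]=3\mu\cdot d\phi,\qquad\mathbb E|B(\xi,\xi)|^2=|H|^2+2|B|^2,$$
$$\mathbb E\,Y(\xi,\xi,\xi)^2=6|Y|^2+9|\mu|^2.$$

Put $\Sigma=\sum\mathrm{Rm}(e_i,e_j,e_j,e_i)$ and $\Sigma'=\sum\mathrm{Rm}(e_i,Je_j,Je_j,e_i)$. The Bianchi identity gives $\beta=\Sigma+\Sigma'$. Wick's formula then gives
$$\mathbb E\,\mathrm{Rm}(\xi,J\xi,J\xi,\xi)=\beta+2\Sigma'=3\beta-2\Sigma.$$
By the Gauss equation, $\Sigma=S_X-|H|^2+|B|^2$. Adding the terms, we find $W_0=W-\frac18|\mu|^2$.

Thus $D_1=\frac12\Delta+\frac i2\mu\cdot d+W-\frac18|\mu|^2-i\,\mathbb E\gamma_4$. Self-adjointness forces $-\mathbb E\gamma_4=\frac14\operatorname{div}\mu$. Conjugating by $e^{i\ell}$ gives (8). ∎

Lemma 6 concerns smooth data on $X$, whereas a competitor for $E_k$ might oscillate rapidly. The next inequality controls this. From here to the end of §5, $\nabla$ denotes the covariant derivative along $X$.

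**Lemma 7.** *There are $c,C>0$ such that, for large $k$ and every $f\in H^0_{(2)}(\Omega,L^k)$, the restriction $u=Rf$ satisfies*
$$\|f\|_*^2\ge(1-C\varepsilon)\|u\|^2+c\,\varepsilon\|\nabla u\|^2.$$

*Proof.* Write $P(x,y)=\kappa(x,y)\tau(x,y)$, where $\kappa=|P|$ is symmetric and $\tau(x,y):L^k_y\to L^k_x$ is unitary. By (7), (9) and Laplace's method,
$$\int\kappa(x,y)\,dy=1+O(\varepsilon).$$
Put $f'=f-R^*u$ and
$$\mathcal D=\frac12\iint\kappa(x,y)\,|u(x)-\tau(x,y)u(y)|^2\,dx\,dy.$$
Expanding the squares gives
$$\|f'\|_*^2=\|f\|_*^2-2\|u\|^2+(Pu,u),\qquad\mathcal D\le(1+C\varepsilon)\|u\|^2-(Pu,u).$$
Hence
$$\|f'\|_*^2+\mathcal D\le\|f\|_*^2-(1-C\varepsilon)\|u\|^2.\tag{10}$$
We now estimate the derivatives of the two terms in $u=Rf'+Pu$.

The kernel of $(\nabla R)(\nabla R)^*$ is $\nabla_x\nabla_yP(x,y)$. By (7) and (9), it is bounded by $Ck^{1+d/2}e^{-ck\operatorname{dist}(x,y)^2}+O(k^{-\infty})$. Schur's test gives
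$$\|\nabla Rf'\|^2\le Ck\|f'\|_*^2.\tag{11}$$

Next, (7) gives $\nabla_xP=\lambda P+O(k^{-\infty})$. Here $\lambda=-k\,d_x\Phi+d_xb/b$ when $\operatorname{dist}(x,y)$ is less than a small constant, and $\lambda=0$ otherwise. For $y=\exp_xt$ near $x$, we have $\lambda=\pi k\,t^\flat+O(1+k|t|^2)$. Laplace's method, in which the leading odd term integrates to zero, gives
$$\int\lambda\kappa\,dy=O(1),\qquad\int|\lambda|^2\kappa\,dy=O(k).$$
Now write
$$\nabla Pu(x)=\int\lambda\kappa\,\big(\tau u(y)-u(x)\big)\,dy+u(x)\int\lambda\kappa\,dy+O(k^{-\infty})\|u\|.$$
The Cauchy–Schwarz inequality yields $\|\nabla Pu\|^2\le Ck\mathcal D+C\|u\|^2$. Together with (11), this gives
$$\varepsilon\|\nabla u\|^2\le C\big(\|f'\|_*^2+\mathcal D\big)+C\varepsilon\|u\|^2.$$
The lemma follows from (10). ∎

## 4. States of almost constant modulus

The Lagrange multiplier equation for $E_k$ suggests looking for a unit section $u_0$ and a function $w>0$ with $P(wu_0)=u_0$. We first solve this equation in formal power series. Put
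$$a=\eta+\tfrac12\mu_0,\qquad\text{so that}\quad\operatorname{div}a=0.$$

**Lemma 8.** *There are real smooth functions $w_j,\theta_j$ on $X$, depending polynomially on $\eta\in\mathrm{Harm}$, such that $w=\sum\varepsilon^jw_j$ and $\theta=\sum\varepsilon^j\theta_j$ satisfy the formal identity*
$$e^{-i\theta}\sum_j\varepsilon^jD_j(\eta)(we^{i\theta})=1.\tag{12}$$
*Moreover $w_0=1$, $w_1=\frac12|a|^2-W$, and $\theta_0$ is independent of $\eta$.*

*Proof.* Choose $\theta_0$ of mean zero with $\frac12\mu+d\theta_0=\frac12\mu_0$. Conjugation by $e^{i\theta_0}$ replaces $\alpha$ by $a$ in (8). The coefficient of $\varepsilon$ in (12) is therefore $w_1-\frac12|a|^2+W$, which vanishes for the stated $w_1$.

Let $j\ge1$. Suppose that $w_0,\dots,w_j$ and $\theta_0,\dots,\theta_{j-1}$ make the left side of (12) equal to $1+\varepsilon^{j+1}z+O(\varepsilon^{j+2})$, where $z$ is a smooth function that is polynomial in $\eta$. Multiply by $w$ and integrate. The result is a real series, because the $D_l(\eta)$ are formally self-adjoint. Hence $\int\operatorname{Im}z=0$.

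Adding $\varepsilon^j\theta_j$ to $\theta$ and $\varepsilon^{j+1}w_{j+1}$ to $w$ leaves the lower-order terms unchanged. By (8), it replaces $z$ by
$$z+w_{j+1}-a\cdot d\theta_j+\tfrac i2\Delta\theta_j.$$
Let $\theta_j$ be the solution of $\Delta\theta_j=-2\operatorname{Im}z$ with mean zero, and let $w_{j+1}=a\cdot d\theta_j-\operatorname{Re}z$. Both are polynomial in $\eta$, and they cancel the error. ∎

Define
$$F_j(\eta)=\int_Xw_j.$$
Then $F_0$ and $F_1$ are as stated in Theorem 1.

Fix $m\ge1$ and $r>0$, and let $\eta\in\mathcal A_k$ with $\|\eta\|_\infty\le r$. All estimates below are uniform in such $\eta$. From now on we use the truncated sums
$$w=\sum_{j\le m}\varepsilon^jw_j,\qquad\theta=\sum_{j\le m-1}\varepsilon^j\theta_j,\qquad u_0=e^{i\theta}e_\eta.$$
For a function $\phi$ on $X$, define a holomorphic section $I\phi$ and a function $G\phi$ by
$$I\phi=R^*(w\phi u_0),\qquad RI\phi=(G\phi)u_0.$$
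If $Rf=vu_0$, then
$$(f,I\phi)_*=\int wv\bar\phi.\tag{13}$$
Taking $f=I\phi'$ shows that $G$ is symmetric on $L^2(X,w\,dx)$.

By Lemmas 6 and 8, the following hold in $C^\infty(X)$, uniformly for $\phi$ in bounded subsets of $C^\infty(X)$:
$$G1=1+O(\varepsilon^{m+1}),\qquad G\phi=\phi-\varepsilon Q\phi+O(\varepsilon^2),\qquad Q\phi:=-\tfrac12\Delta\phi-ia\cdot d\phi.\tag{14}$$
In particular,
$$|I1|=1+O(\varepsilon^{m+1})\ \text{ on }X,\qquad\|I1\|_*^2=\int w+O(\varepsilon^{m+1}).\tag{15}$$
Dividing $I1$ by its minimum modulus on $X$ gives
$$E_k\le\sum_{j\le m}\varepsilon^jF_j(\eta)+O(\varepsilon^{m+1}).\tag{16}$$

## 5. Minimality in a homotopy class

Introduce the two forms
$$q(f,f')=(f,f')_*-(wRf,Rf'),\qquad\mathcal M(v,v')=-i\int(a\cdot dv)\,\overline{v'}.$$
The form $q$ is Hermitian. Since $\operatorname{div}a=0$, the form $\mathcal M$ is also Hermitian, and the constants lie in its kernel. We write $q(f)=q(f,f)$ and $\mathcal M(v)=\mathcal M(v,v)$.

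The form $q$ need not be positive. The next lemma shows that its negative part is controlled by $\mathcal M$, up to an error of high order.

**Lemma 9.** *There are $c,C>0$ such that, for large $k$ and every $f\in H^0_{(2)}(\Omega,L^k)$ with $Rf=vu_0$,*
$$q(f)\ge c\,\varepsilon\|dv\|^2+\varepsilon\mathcal M(v)-C\varepsilon^{m+1}\|v\|^2.$$

*Proof.* We have $w=1+O(\varepsilon)$ and $|\nabla u_0|\le C$. Lemma 7 therefore gives constants $c_1,C_1>0$ such that
$$q(f')\ge\varepsilon\big(c_1\|dv'\|^2-C_1\|v'\|^2\big)\qquad\text{whenever }Rf'=v'u_0.\tag{17}$$
Fix $T$, independent of $k$ and $\eta$, so large that
$$2C_1T^{-2}+T^{-1}\|a\|_\infty\le c_1/4.$$

Decompose $v=v_0+v_1+v_2$ according to the eigenvalues of $-\Delta$ in $\{0\}$, $(0,T^2]$ and $(T^2,\infty)$. Then
$$\|v_2\|\le T^{-1}\|dv_2\|,\qquad\|v_1\|+\|v_2\|\le C\min(\|v\|,\|dv\|).$$
Put
$$\phi=v_0+v_1,\qquad\nu=\phi-G\phi,\qquad f'=f-I\phi,\qquad\mathcal E=\varepsilon^2\|dv\|^2+\varepsilon^{m+1}\|v\|^2.$$
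The function $v_0$ is constant, and $v_1$ lies in a fixed finite-dimensional space of smooth functions. So (14) gives
$$\|\nu-\varepsilon Qv_1\|_{C^1}\le C\big(\varepsilon^2\|dv\|+\varepsilon^{m+1}\|v\|\big),\qquad\|\nu\|_{C^1}^2\le C\mathcal E.\tag{18}$$
Since $Rf'=(v_2+\nu)u_0$, formula (13) gives
$$q(f',I\phi)=\int w(v_2+\nu)\bar\nu,\qquad q(I\phi)=\int w(\phi-\nu)\bar\nu.$$
Consequently
$$q(f)=q(f')+\operatorname{Re}\int w\,(v_0+v_1+2v_2+\nu)\,\bar\nu.\tag{19}$$

We bound the terms of (19) in turn. By (17) and (18),
$$q(f')\ge\varepsilon\big(\tfrac12c_1-2C_1T^{-2}\big)\|dv_2\|^2-C\mathcal E.$$
The term $\int w|\nu|^2$ is nonnegative. By the symmetry of $G$ and (14),
$$\int wv_0\bar\nu=v_0\int w(1-G1)\bar\phi=O(\mathcal E).$$
Finally, (18) and the orthogonality of $dv_1$ and $dv_2$ give
$$\begin{aligned}\operatorname{Re}\int w(v_1+2v_2)\bar\nu&=\varepsilon\operatorname{Re}(Qv_1,v_1+2v_2)+O(\mathcal E)\\&=\varepsilon\big(\tfrac12\|dv_1\|^2+\mathcal M(v)-\mathcal M(v_2)\big)+O(\mathcal E).\end{aligned}$$
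Here $|\mathcal M(v_2)|\le T^{-1}\|a\|_\infty\|dv_2\|^2$. By the choice of $T$,
$$q(f)\ge\varepsilon\big(\tfrac12\|dv_1\|^2+\tfrac14c_1\|dv_2\|^2+\mathcal M(v)\big)-C\mathcal E.$$
For large $k$, the part $C\varepsilon^2\|dv\|^2$ of the error is absorbed by the first two terms. ∎

We now use the constraint $|f|\ge1$ and the homotopy class to absorb $\mathcal M(v)$.

**Proposition 10.** *Suppose that $|f|\ge1$ on $X$ and that $Rf$ has the form (1) with the given $\eta$. Put $Z=\int_X(|f|^2-1)$. Then, for large $k$,*
$$\|f\|_*^2\ge\sum_{j\le m}\varepsilon^jF_j(\eta)+\tfrac14Z-C\varepsilon^{m+1}.$$

*Proof.* We have $Rf=vu_0$ with $v=\rho e^{i\vartheta}$, where $\rho\ge1$ and $\vartheta$ is a globally defined real function. Since $\operatorname{div}a=0$, we have $\int a\cdot d\vartheta=0$. Therefore
$$\mathcal M(v)=\int\rho^2\,a\cdot d\vartheta=\int(\rho^2-1)\,a\cdot d\vartheta.$$
Now $0\le\rho^2-1\le\rho\sqrt{\rho^2-1}$ and $\rho|d\vartheta|\le|dv|$. Hence
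$$\varepsilon|\mathcal M(v)|\le\varepsilon\|a\|_\infty Z^{1/2}\|dv\|\le\tfrac14Z+C\varepsilon^2\|dv\|^2.$$
By the definition of $q$,
$$\|f\|_*^2=\int w+\int w(\rho^2-1)+q(f).$$
For large $k$ we have $w\ge\frac34$. Also $\|v\|^2=V+Z$. Lemma 9 now gives
$$\|f\|_*^2\ge\int w+\big(\tfrac12-C\varepsilon^{m+1}\big)Z+(c\varepsilon-C\varepsilon^2)\|dv\|^2-C\varepsilon^{m+1},$$
which implies the claim. ∎

It remains to bound the relevant $\eta$. Choose $r_1$ such that every coset of $\Gamma$ meets $\{\|\eta\|_\infty\le r_1\}$. By (16) with $m=1$ and $r=r_1$, we have $E_k\le V+C_0\varepsilon$.

Let $f$ satisfy $|f|\ge1$ on $X$ and $\|f\|_*^2\le E_k+\varepsilon$. Since $\|Rf\|^2\ge V$, Lemma 7 gives $\|\nabla Rf\|^2\le C$. Writing $Rf$ as in (1), we obtain
$$\|\eta\|^2\le\|\eta+d\vartheta\|^2\le\|\nabla Rf\|^2\le C.$$
As $\mathrm{Harm}$ is finite-dimensional, it follows that $\|\eta\|_\infty\le r_0$ for some $r_0\ge r_1$ independent of $k$, $f$ and $m$.

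For $r\ge r_0$, Proposition 10 applies to every such $f$. Together with (16), this proves
$$E_k=\min_{\eta\in\mathcal A_k,\ \|\eta\|_\infty\le r}\ \sum_{j\le m}\varepsilon^jF_j(\eta)+O(\varepsilon^{m+1}).\tag{20}$$
By additivity, (20) also holds for disconnected $X$.

## 6. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* The assertions without (H) follow from (6) and (20).

Assume (H). Choose $\eta$ attaining the minimum in (20), and let $f_0=I1$ on each component of $\Omega$. Fix $\chi\in C_c^\infty(\Omega,[0,1])$ equal to 1 near $X$. The off-diagonal decay of $K_k$ gives $\|\bar\partial(\chi f_0)\|=O(k^{-\infty})$.

By (H), some $f\in\mathcal H_k$ satisfies $\|f-\chi f_0\|=O(k^{-\infty})$. This difference is holomorphic near $X$, so by (4) it is $O(k^{-\infty})$ uniformly on $X$. By (15),
$$\min_X|f|\ge1-C\varepsilon^{m+1},\qquad N_k\|f\|^2\le\sum_{j\le m}\varepsilon^jF_j(\eta)+C\varepsilon^{m+1}.$$
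This proves (2). Formula (3) is the case $m=1$, with $r$ large enough to include the minimisers defining $\delta_k$.

Finally, let $f_k$ be as in the theorem. Since $m$ is arbitrary, (2) and (20) give $\|f_k\|_*^2\le E_k+O(k^{-\infty})$. The same inequality then holds on each component of $\Omega$. Proposition 10 and (20) give
$$\int_X(|f_k|^2-1)=O(k^{-\infty}).$$
The integrand is nonnegative, and by (4) its Lipschitz constant is polynomially bounded in $k$. Hence it is $O(k^{-\infty})$ uniformly. ∎

*Proof of Corollary 2.* The bundle $L^p|_X$ has a parallel unit section exactly when $k_0\mid p$ and $\mathcal A_p=\Gamma$.

(a) In this case $\mathcal A_k$ depends only on $k$ modulo $p$. Along a residue class, the minimum in (2) with $r=r_0$ is therefore taken over a fixed finite set. Choose $\eta_*$ in this set whose sequence $(F_1(\eta_*),F_2(\eta_*),\dots)$ is lexicographically smallest. For each $m$, the form $\eta_*$ attains the minimum for all large $k$. Thus
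$$N_k/\Lambda_k\sim\sum_{j\ge0}F_j(\eta_*)(\pi k)^{-j}.$$
Taking reciprocals gives the expansion.

(b) Consider a progression $k=k_1+lp$ with $k_1,p\in k_0\mathbb N$. The element $\mathcal A_p$ has infinite order in the torus $\mathrm{Harm}/\Gamma$. So the limit points of $\mathcal A_k=\mathcal A_{k_1}+l\mathcal A_p$ form a coset of a closed subgroup of positive dimension.

If $\delta_k$ converged along the progression, the continuous function
$$\eta\mapsto\min_{\gamma\in\Gamma}\int_X\big|\eta+\gamma+\tfrac12\mu_0\big|^2$$
would be constant on a line segment in $\mathrm{Harm}$. On that segment it is the minimum of finitely many nonconstant quadratic polynomials, so it takes each value only finitely often. Hence $\delta_k$ does not converge, and (3) gives the claim. ∎

## 7. Proof of Theorem 3

**(a)** Choose a small closed coordinate 2-disc $D\subset X$ with $A=\int_D\omega\ne0$. Let $\gamma:\mathbb R/\mathbb Z\to\partial D$ parametrise its oriented boundary. Let $f\in\mathcal H_k$ have $\|f\|=1$ and no zeros on $X$. Stokes' theorem gives
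$$\int_\gamma\frac{\nabla f}f=-2\pi ikA.\tag{21}$$

For $0\le s\le1$, write $f(\gamma(s))=F(s)\zeta(s)^k$, where $\zeta$ is a parallel unit frame along this path. By (21), the net change of $\arg F$ on $[0,1]$ is $-2\pi kA$. By (4), $|F^{(j)}|\le C_jk^{(n+j)/2}$.

Fix $N$ and an integer $j>4N+2n$, and suppose that $\min_X|f|\ge k^{-N}$. Divide $[0,1]$ into $\lceil k^{3/4}\rceil$ equal intervals. On each interval, the Taylor polynomial $p$ of $F$ of order $j-1$ satisfies
$$|F-p|\le C_jk^{n/2-j/4}<\tfrac12|F|$$
once $k$ exceeds a bound independent of $f$. So $p$ has no zero on the interval, and the net changes of $\arg F$ and $\arg p$ there differ by at most $\pi$.

Each linear factor of $p$ changes its argument by at most $\pi$ along a real interval. Summing over the intervals gives
$$2\pi k|A|\le\pi j\lceil k^{3/4}\rceil,$$
which is false for large $k$. Hence $\Lambda_k\le k^{-2N}$ for large $k$.

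If $X$ is real-analytic, take $\gamma$ real-analytic. It extends holomorphically to a cylinder $\{s+iy:|y|\le y_0\}$. Put
$$\ell(y)=\int_0^1\log|f(\gamma(s+iy))|\,ds.$$
The Laplacian of $\log|f\circ\gamma|$ is at least $-Ck$, so $\ell(y)+Cky^2$ is convex. Since $f$ is holomorphic, (21) gives
$$\ell'(0)=\operatorname{Re}\Big(i\int_\gamma\frac{\nabla f}f\Big)=2\pi kA.$$
For a fixed small $y$ with the sign of $A$, we therefore have
$$\ell(y)\ge\ell(0)+2\pi kAy-Cky^2\ge\ell(0)+ck.$$
By (4), $e^{\ell(y)}\le Ck^{n/2}$. Hence $\min_X|f|\le e^{\ell(0)}\le Ck^{n/2}e^{-ck}$, which proves exponential decay.

**(b)** Let $\delta$ be the infimum in the statement. For $u\in\mathcal P$, the metric $he^{-u}$ has Chern form $\omega_u$. Let $\Lambda_k^u$ be the corresponding extremal ratio. Comparing the two metrics and their volume forms gives
$$\Lambda_k\ge c_u\,e^{-k(\max_Mu-\min_Xu)}\Lambda_k^u$$
with $c_u>0$. Theorem 1 needs no holonomy condition, so $\Lambda_k^u\ge1$ for all large $k\in k_0\mathbb N$. Therefore $\liminf k^{-1}\log\Lambda_k\ge-\delta$.

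For the converse we truncate $\log|f|$, in the spirit of [DS, G]. Let $f\in H^0(M,L^k)$ have no zeros on $X$, and put $u=k^{-1}\log|f|^2$. Then $\omega_u=0$ away from the zeros of $f$.

Choose a smooth convex function $\chi$ with $0\le\chi'\le1$ that is constant near $-\infty$ and satisfies $\chi(s)=s$ for $s\ge\min_Xu-1$. Then $\tilde u=\chi(u)$ is smooth on $M$, and
$$\omega_{\tilde u}\ge(1-\chi'(u))\,\omega\ge0,\qquad\omega_{\tilde u}=0\ \text{ near }X.$$
Fix $u_*\in\mathcal P$. Then $(1-t)\tilde u+tu_*\in\mathcal P$ for $0<t\le1$. Letting $t\to0$ gives
$$\delta\le\max_M\tilde u-\min_X\tilde u=\max_Mu-\min_Xu.$$
By (4),
$$\min_X|f|^2\le e^{-k\delta}\max_M|f|^2\le Ck^ne^{-k\delta}\|f\|^2.$$
Thus $\limsup k^{-1}\log\Lambda_k\le-\delta$. ∎

## References

[BBS] R. Berman, B. Berndtsson, J. Sjöstrand, *A direct approach to Bergman kernel asymptotics for positive line bundles*, Ark. Mat. 46 (2008).

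[BPU] D. Borthwick, T. Paul, A. Uribe, *Legendrian distributions with applications to relative Poincaré series*, Invent. Math. 122 (1995).

[D] J.-P. Demailly, *Analytic Methods in Algebraic Geometry*, International Press, 2012.

[DS] J. Duval, N. Sibony, *Polynomial convexity, rational convexity, and currents*, Duke Math. J. 79 (1995).

[G] V. Guedj, *Approximation of currents on complex manifolds*, Math. Ann. 313 (1999).

[Hö] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer.

[HM] C.-Y. Hsiao, G. Marinescu, *Asymptotics of spectral function of lower energy forms and Bergman kernel of semi-positive and big line bundles*, Comm. Anal. Geom. 22 (2014); arXiv:1112.5464.

[I] L. Ioos, *Quantization and isotropic submanifolds*, arXiv:1802.09930.

[LM] L. Lassoued, P. Mironescu, *Ginzburg–Landau type energy with discontinuous constraint*, J. Anal. Math. 77 (1999).

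[PU] S. Pérez-Esteva, A. Uribe, *Szegő limit theorems for singular Berezin–Toeplitz operators*, arXiv:1801.00366.

[T1] Y. Tiba, *Asymptotic estimates of holomorphic sections on Bohr–Sommerfeld Lagrangian submanifolds*, arXiv:2109.01492.

[T2] Y. Tiba, *Polarizations and convergences of holomorphic sections on the tangent bundle of a Bohr–Sommerfeld Lagrangian submanifold*, arXiv:2501.11254.

[T3] Y. Tiba, *The first correction term in the asymptotic expansion of Bohr–Sommerfeld Lagrangian states*, arXiv:2609.10909.
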